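\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\noindent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The H\"older threshold for general transport operators]{The threshold for H\"older regularity of kinetic Fokker-Planck equations with general transport operators}
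\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetic Fokker-Planck equations with rough coefficients and transport part $\partial_t+b(v)\cdot\nabla_x$, where $x\in\R^{d_1}$ and $v\in\R^{d_2}$. Suppose that $b$ has $\sigma$ derivatives in the H\"older scale and oscillates by at least $cr^N$, in every direction, on every ball of radius $r$. We prove that weak solutions are H\"older continuous if $\sigma\ge N$. For $d_2\ge2$ we show that this fails for every $\sigma<N$. If moreover $d_1\ge2$ and $d_2\ge3$, bounded solutions can be discontinuous, although the diffusion coefficient is continuous and $b$ is nondegenerate in the sense of velocity averaging. The positive result follows from a condition on bounded measurable $b$ which is necessary and sufficient for scale invariant H\"older estimates.
\end{abstract}
\maketitle

\section{Introduction}
This article deals with the equation
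\begin{equation}\label{FP}
(\partial_t+b(v)\cdot\nabla_x)f=\dv_v(A\nabla_vf)+B\cdot\nabla_vf+s
\end{equation}
in $Q_1$, where $Q_r:=(-r,0]\times B_r\times B_r\subset\R\times\R^{d_1}\times\R^{d_2}$. The coefficients $A,B,s$ are measurable functions of $(t,x,v)$, the matrix $A$ is symmetric, and for some $0<\lambda\le1\le\Lambda$,
\begin{equation}\label{H}
\lambda I\le A\le\Lambda I,\qquad |B|\le\Lambda,\qquad |b|\le\Lambda.
\end{equation}
Zhu \cite{Zhu} proved that solutions are locally bounded if $s$ is sufficiently integrable and $b\in L^\infty\cap H^1$ satisfies the hypothesis of the velocity averaging lemmas: for some $K,\alpha>0$,
\begin{equation}\label{nond}
\big|\{v\in B_1:|\mu+\nu\cdot b(v)|\le\epsilon\}\big|\le K\epsilon^\alpha
\quad\text{for all }\mu\in\R,\ \nu\in\mathbb{S}^{d_1-1},\ \epsilon>0.
\end{equation}
The H\"older estimate of \cite{Zhu} needs much more, namely $d_1=d_2$ and $b\in C^1$ with $Db$ uniformly invertible. We determine what happens between these two sets of hypotheses.

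We say that $b$ is of \emph{type} $N>0$ if, for some $K>0$,
\begin{equation}\label{type}
\osc_{B_r(v)}(\nu\cdot b)\ge K^{-1}r^N\quad\text{for all }\nu\in\mathbb{S}^{d_1-1},\ B_r(v)\subset B_1.
\end{equation}
Condition \eqref{nond} implies type $d_2/\alpha$. For a function $h$ of the velocity, set
\[
[h]_{B_r(v)}:=\sup\Big\{\int h\psi:\ \psi\text{ Lipschitz},\ \psi=0\text{ outside }B_r(v),\ |\nabla\psi|\le r^{-d_2-1}\Big\}.
\]
Clearly $[h]_{B_r(v)}\le|B_1|\,\|h\|_{L^\infty(B_r(v))}$. Our structural condition is the reverse inequality
\begin{equation}\label{R}
\|\mu+\xi\cdot b\|_{L^\infty(B_r(v))}\le K\,[\mu+\xi\cdot b]_{B_{r/2}(v)}
\quad\text{for all }(\mu,\xi)\in\R^{1+d_1},\ B_r(v)\subset B_1.
\end{equation}

\subsection{Main results}
A \emph{weak solution} is a function $f\in L^2_{t,x}H^1_v$ satisfying \eqref{FP} in the sense of distributions. For a \emph{subsolution}, $=$ is replaced by $\le$. These classes contain those of \cite{Zhu}.

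\begin{theorem}[H\"older regularity]\label{main}
Let $d_1,d_2\ge1$ and assume \eqref{H}, \eqref{type} and \eqref{R}. Let $s\in L^q(Q_1)$ with
\[
q>q_N:=1+d_1+\tfrac12(d_2+Nd_1).
\]
There are $\beta\in(0,1)$ and $C>0$, depending only on $\lambda,\Lambda,d_1,d_2,K,N,q$, such that every weak solution of \eqref{FP} in $Q_1$ satisfies
\[
\|f\|_{C^\beta(Q_{1/2})}\le C\big(\|f\|_{L^2(Q_1)}+\|s\|_{L^q(Q_1)}\big).
\]
\end{theorem}

Condition \eqref{R} is also necessary if the estimate is to hold uniformly at all scales (Proposition~\ref{necessity}), and the range of $q$ cannot be enlarged in general (Remark~\ref{sharpq}).

For $\sigma=k+a$, with $k\ge0$ an integer and $a\in(0,1]$, we write $\cC^\sigma:=C^{k,a}$. Thus $\cC^1$ is the Lipschitz class.

\begin{theorem}[sharp threshold]\label{threshold}
Let $\sigma,N,\delta>0$.
\begin{enumerate}
\item[(i)] If $\sigma\ge N$, every $b\in\cC^\sigma(B_1)$ of type $N$ satisfies \eqref{R}. Hence the estimate of Theorem~\ref{main} holds, with constants depending also on $\|b\|_{\cC^N}$.
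\item[(ii)] Let $\sigma<N$, $d_1\ge1$ and $d_2\ge2$. There are a field $b\in\cC^\sigma(B_1)$ of type $N$, satisfying \eqref{nond} for some $\alpha>0$, and a continuous matrix $A$ with $|A-I|\le\delta$, for which \eqref{FP} with $B=0$, $s=0$ has a bounded weak solution lying in no space $C^\beta(Q_{1/2})$, $\beta>0$.
\item[(iii)] If $\sigma<N$, $d_1\ge2$ and $d_2\ge3$, then in {\rm(ii)} one can take $A$ scalar and the solution stationary and essentially discontinuous at $(x,v)=(0,0)$.
\end{enumerate}
\end{theorem}

For $d_2\ge2$, therefore, H\"older regularity holds for all $\cC^\sigma$ fields of type $N$ if and only if $\sigma\ge N$. By (iii), the hypotheses of the boundedness theorem of \cite{Zhu} do not imply continuity when $d_1=d_2=3$, even if $b$ is required to be $C^k$ for a prescribed finite $k$. We do not settle the case $d_2=1$, $\sigma<N$. Nor do we decide whether discontinuous solutions exist when $d_1=1$ or $d_2=2$.

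\subsection{Related work and contributions}
For $b(v)=v$, boundedness and H\"older continuity go back to \cite{PP} and \cite{WZ}. A proof by velocity averaging was given in \cite{GIMV}, and quantitative proofs in \cite{GI,GM}. Linear drifts with any number of commutators are treated in \cite{AR,ADGLMR}. For smooth vector fields, Dietert and Hirsch \cite{DH} derive a supremum bound and a weak Harnack inequality from estimates on the associated smooth problem, and Citti, Manfredini and Sire \cite{CMS} study H\"older regularity for operators of H\"ormander type. We claim no novelty for the qualitative conclusion of Theorem~\ref{threshold}(i) when $b$ is $C^\infty$.

For $b$ of limited regularity, the closest result we know is \cite[Theorem~1.2]{Zhu}, where $d_1=d_2=d$ and $q>(1+2d)^2$. It is contained in the case $\sigma=N=1$ of Theorem~\ref{threshold}(i). That case already removes the continuity of $Db$ and the equality of the dimensions, and it lowers $(1+2d)^2$ to $1+2d$. Other values of $N$ cover degenerate fields such as $|v|^{N-1}v$ for real $N>1$, and nowhere differentiable fields of Weierstrass type for $N<1$. We know of no earlier counterexamples like (ii) and (iii).

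Several of our tools are borrowed. The comparison argument of Section~\ref{sbdd} follows \cite{GIMV,Zhu}. The density estimate combines the compactness argument of those papers with the logarithmic transform of Nash, Moser and Kruzhkov, used for kinetic equations in \cite{WZ,GI}. Choosing coordinates adapted to each ball is in the spirit of \cite{NSW}. Weak measures of oscillation and Weierstrass profiles appear in the study of rough shear flows \cite{Wei,CCW}. Passing from one Fourier mode to another, and absorbing the error into the coefficients, is the idea behind the counterexamples to unique continuation of Pli\'s and Miller \cite{Pl,Mi}.

\subsection{Motivation and background}
The following picture guided the proofs but is not used in them. A particle whose velocity diffuses in a ball of radius $r$ for a time $r^2$ spreads in $x$ over $r^2$ times the convex hull of the values of $b$ that it sees. Under \eqref{R} it sees essentially all the values in the ball. These convex sets are then nested, and De Giorgi's iteration can be run on them.

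If $\sigma<N$, the field $b$ can be much larger on a tiny ball than on most of a larger one. When $d_2\ge2$, the diffusion at the larger scale rarely visits the tiny ball, and nesting is lost. For (iii) we use this as follows. Over a long range of scales $x_1$ is almost frozen, and its sign tells the diffusion coefficient in which direction to push $x_2$. Over the next range the two coordinates exchange roles. By a law of large numbers, a sign is thus transmitted through infinitely many scales with a small total probability of error.

\subsection{Notation}
We write $Y:=\partial_t+b\cdot\nabla_x$. In Sections~\ref{sva}--\ref{sholder}, the positive constants $c,C$ are \emph{universal}, that is, they depend only on the parameters listed in Theorem~\ref{main}. Suprema and oscillations are essential ones. The standard bases of $\R^{d_1}$ and $\R^{d_2}$ are $(\mathbf e_i)$ and $(e_i)$.

\subsection{Organization of the paper}
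Section~\ref{sva} draws the consequences of \eqref{R} and proves Theorem~\ref{threshold}(i). Section~\ref{sbdd} treats local boundedness, and Section~\ref{sholder} proves Theorem~\ref{main}. The counterexamples occupy Section~\ref{scounter} and rely on a lemma proved in the appendix.

\section{Velocity averaging}\label{sva}
\subsection{The nondegeneracy conditions}
\begin{lemma}\label{doubling}
Assume \eqref{R}. There are $C,D>0$, depending only on $K$ and $d_2$, such that every $h=\mu+\xi\cdot b$ satisfies
\begin{equation}\label{dbl}
\|h\|_{L^\infty(B_r(v))}\le C(r/\rho)^D\|h\|_{L^\infty(B_\rho(w))}
\end{equation}
whenever $B_r(v)\subset B_1$, $|w-v|\le r/4$ and $0<\rho\le r/2$. The same holds with oscillations in place of norms. If also $\osc_{B_1}(\nu\cdot b)\ge d_1^{-1/2}$ for all unit $\nu$, then \eqref{type} holds with an exponent and a constant depending only on $K,d_1,d_2$.
\end{lemma}
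\begin{proof}
By \eqref{R}, halving a ball reduces the supremum of $|h|$ by at most a fixed factor. Since $B_{r/4}(v)\subset B_{r/2}(w)\subset B_r(v)$, this gives \eqref{dbl}. For oscillations, choose $\mu$ to minimize the right-hand side.

For the last assertion, let $B_r(v)\subset B_1$ with $|v|\ge r/8$. Move the center towards the origin by $r/8$ and increase the radius to $9r/8$. The new ball lies in $B_1$, and by \eqref{dbl} the oscillation grows by at most a fixed factor. After at most $C\log(1/r)$ such steps the center lies in $B_{1/4}$, and \eqref{dbl} compares the last ball with $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}\,{\rm(i)}]
Let $h=\mu+\xi\cdot b$ with $(\mu,\xi)\ne0$, let $M:=\|h\|_{L^\infty(B_r(v))}$, and put $\tilde h(w):=h(v+rw)/M$. By \eqref{type}, the top order seminorm of $\tilde h$ in $\cC^N(B_1)$ is at most
\[
\|b\|_{\cC^N}|\xi|r^N/M\le 2^NK\|b\|_{\cC^N}\osc_{B_{1/2}}\tilde h.
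\]
For fixed bounds on $K$ and $\|b\|_{\cC^N}$, these functions therefore form a precompact subset of $C(\overline B_1)$. Suppose that $[\tilde h_n]_{B_{1/2}}\to0$ along a sequence of them. A uniform limit then vanishes on $B_{1/2}$. By the displayed inequality the seminorms tend to zero, so the limit is a polynomial and vanishes identically. This contradicts $\|\tilde h_n\|_{L^\infty(B_1)}=1$.
\end{proof}

\subsection{Normalized fields}\label{normal}
Fix $0\le\psi_0\in C_c^\infty(B_{3/4})$ with $\int\psi_0=1$ and $\psi_0>0$ on $\overline B_{1/2}$. We call $b$ \emph{normalized} if it satisfies \eqref{R} and
\begin{equation}\label{norm}
|b|\le1,\qquad\int b\psi_0=0,\qquad \osc_{B_1}(\xi\cdot b)\ge d_1^{-1/2}|\xi|\quad\text{for all }\xi.
\end{equation}
The last two properties give
\begin{equation}\label{lower}
\|\mu+\xi\cdot b\|_{L^\infty(B_1)}\ge c|(\mu,\xi)|.
\end{equation}

Let $\cB=B_r(v_0)\subset B_1$ be a ball on which no function $\nu\cdot b$, $|\nu|=1$, is constant. Then $\xi\mapsto\osc_\cB(\xi\cdot b)$ is a norm. John's ellipsoid theorem provides a positive symmetric matrix $T_\cB$ with
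\begin{equation}\label{john}
d_1^{-1/2}|T_\cB\xi|\le\osc_\cB(\xi\cdot b)\le|T_\cB\xi|.
\end{equation}
Define
\[
m_\cB:=\int b(v_0+rw)\psi_0(w)\dif w,\qquad b_\cB(w):=T_\cB^{-1}\big(b(v_0+rw)-m_\cB\big).
\]
Then $b_\cB$ satisfies \eqref{norm}. If $b$ satisfies \eqref{R}, so does $b_\cB$, with the same $K$.

\begin{lemma}\label{weights}
There is a universal $c_0\in(0,1]$ with the following property. If $b$ is normalized and $|p|\le c_0$, there is $\psi_p\ge0$, supported in $B_{3/4}$, with $|\nabla\psi_p|\le C$, $\int\psi_p=1$ and $\int b\psi_p=p$.
\end{lemma}
\begin{proof}
The map $\psi\mapsto(\int\psi,\int b\psi)$ sends the test functions defining $[\,\cdot\,]_{B_{1/2}}$ onto a compact convex set. By \eqref{R} and \eqref{lower}, its support function is at least $c|(\mu,\xi)|$, so it contains $B_c$. Thus $(0,p)$ is the image of some $\psi$ vanishing outside $B_{1/2}$ with $|\nabla\psi|\le C|p|$. For small $|p|$, take $\psi_p:=\psi_0+\psi$.
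\end{proof}

\subsection{Transfer of regularity}
The next lemma uses no derivative of $b$.

\begin{lemma}\label{VA}
Let $b$ be normalized and let $h\in L^2(\R^{1+d_1};H^1(B_1))$ solve $Yh=\dv_vg_1+g_0$ with $g=(g_0,g_1)\in L^2$. For some universal $p>2$,
\[
\|h\|_{L^p(\R^{1+d_1}\times B_{1/8})}\le C\big(\|h\|_{L^2_{t,x}H^1_v}+\|g\|_{L^2}\big).
\]
\end{lemma}
\begin{proof}
The Fourier transform in $(t,x)$ gives $\ii\ell\hat h=\dv_v\hat g_1+\hat g_0$, where $\ell:=\tau+\xi\cdot b$. Let $\gamma:=1/(D+2)$ and fix $(\tau,\xi)$ with $\rho:=|(\tau,\xi)|^{-\gamma}\le1/2$. Let $\cB$ be a ball of radius $\rho$ centered in $B_{1/8}$. By \eqref{dbl} and \eqref{lower},
\[
M:=\|\ell\|_{L^\infty(\cB)}\ge c\rho^D|(\tau,\xi)|=c\rho^{-2}.
\]
By \eqref{R}, there is $\psi$ supported in $\cB$ with $|\psi|+\rho|\nabla\psi|\le C\rho^{-d_2}$ and $\int\ell\psi\ge M$. Test the equation with $\psi$ and write $\hat h_\cB:=\fint_\cB\hat h$. We obtain
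\[
M|\hat h_\cB|\le CM\fint_\cB|\hat h-\hat h_\cB|+C\rho^{-1}\fint_\cB|\hat g|.
\]
Poincar\'e's inequality now yields $\int_\cB|\hat h|^2\le C\rho^2\int_\cB(|\nabla_v\hat h|^2+|\hat g|^2)$. Sum over a cover of $B_{1/8}$ with bounded overlap and integrate in $(\tau,\xi)$. This bounds $h$ in $L^2_vH^\gamma_{t,x}$, hence in $H^\gamma(\R^{1+d_1}\times B_{1/8})$. The Sobolev embedding concludes the proof.
\end{proof}

\section{Local boundedness}\label{sbdd}
Let $f$ be a weak solution with $s=0$, and let $\Gamma\in C^2(\R)$ have bounded second derivative. Then
\begin{equation}\label{chain}
Y\Gamma(f)+\Gamma''(f)A\nabla_vf\cdot\nabla_vf=\dv_v(A\nabla_v\Gamma(f))+B\cdot\nabla_v\Gamma(f).
\end{equation}
For subsolutions this holds with $\le$, provided that $\Gamma'\ge0$. Indeed, mollification in $(t,x)$ commutes with $Y$, and the mollified function $f^\epsilon$ has $Yf^\epsilon\in L^2_{\rm loc}$. One tests the mollified equation with $\Gamma'(f^\epsilon)\varphi$ and lets $\epsilon\to0$. By approximation of $\Gamma$, the functions $(f-k)^+$ are subsolutions and satisfy the usual Caccioppoli inequality.

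\begin{lemma}\label{bdd}
Let $b$ be normalized, assume \eqref{H}, and let $f$ be a subsolution in $Q_1$ with $s=0$. For $r\le1/8$ we have $\sup_{Q_{r/2}}f\le C_r\|f^+\|_{L^2(Q_r)}$, where $C_r$ depends only on $r$ and universal constants.
\end{lemma}
\begin{proof}
Let $u:=(f-k)^+$ and $r/2\le r'<r''\le r$. Let $\eta$ be a standard cut-off function on $\{t\le0\}$, equal to $1$ on $Q_{r'}$ and vanishing outside $Q_{(r'+r'')/2}$. Then $(Y-\Delta_v)(\eta u)\le\dv_vg_1+g_0$ for $t<0$, where
\[
g_1:=\eta A\nabla_vu-\nabla_v(\eta u),\qquad g_0:=uY\eta-A\nabla_vu\cdot\nabla_v\eta+\eta B\cdot\nabla_vu.
\]
Caccioppoli's inequality gives $\|g\|_{L^2}\le C(r''-r')^{-2}\|u\|_{L^2(Q_{r''})}$.

Extend $g$ by zero. Applying the Lax-Milgram theorem to $-\Delta_v+\ii(\tau+\xi\cdot b)$, we find $h\in L^2(\R^{1+d_1};H^1_0(B_1))$, of norm at most $C\|g\|_{L^2}$, with $(Y-\Delta_v)h=\dv_vg_1+g_0$. The function $w:=(\eta u-h)^+$ satisfies $Yw\le\Delta_vw$ for $t<0$ and vanishes on $\{|v|=1\}$. Hence $\int w^2\dif x\dif v$ is nonincreasing in $t$. As it is integrable over $(-\infty,0)$, we get $w=0$. Thus $\eta u\le h$, and Lemma~\ref{VA}, with $g_1+\nabla_vh$ in place of $g_1$, gives
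\[
\|u\|_{L^p(Q_{r'})}\le C(r''-r')^{-2}\|u\|_{L^2(Q_{r''})}.
\]
Now let $k>0$, $k_n:=k(1-2^{-n})$, $r_n:=r(1+2^{-n})/2$ and $U_n:=\|(f-k_n)^+\|_{L^2(Q_{r_n})}$. The inequalities of H\"older and Chebyshev give $U_{n+1}\le C_r^{n+1}k^{-\epsilon}U_n^{1+\epsilon}$ with $\epsilon=1-2/p$. Therefore $U_n\to0$ as soon as $k$ exceeds a large multiple of $U_0$.
\end{proof}

\section{H\"older continuity}\label{sholder}
\subsection{Zooming in}
Assume \eqref{H}, \eqref{type} and \eqref{R}. For $z_0=(t_0,x_0,v_0)$ and $\cB=B_r(v_0)\subset B_1$, set
\[
\cT_{z_0,r}(t,x,v):=\big(t_0+r^2t,\ x_0+r^2t\,m_\cB+r^2T_\cB x,\ v_0+rv\big),\qquad\cQ_r(z_0):=\cT_{z_0,r}(Q_1).
\]
If $f$ solves \eqref{FP} in $\cQ_r(z_0)$, then $f\circ\cT_{z_0,r}$ solves an equation of the same form in $Q_1$. Its velocity field is the normalized field $b_\cB$, its coefficients satisfy \eqref{H}, and its source is $r^2s\circ\cT_{z_0,r}$. By \eqref{type} and \eqref{john},
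\begin{equation}\label{size}
|m_\cB|+\|T_\cB\|\le C,\qquad\|T_\cB^{-1}\|\le Kr^{-N},\qquad|\cQ_r(z_0)|\ge cr^{2q_N}.
\end{equation}

Let $C_0:=4+\sqrt{d_1}$ and $\theta\le1/C_0$. For every $z_1\in\cT_{z_0,r}(Q_\theta)$,
\begin{equation}\label{nest}
\cQ_{\theta r}(z_1)\subset\cT_{z_0,r}(Q_{C_0\theta}),\qquad|\cQ_{\theta r}(z_1)|\ge c_\theta|\cQ_r(z_0)|.
\end{equation}
Indeed, let $\cB':=B_{\theta r}(v_1)\subset\cB$. By \eqref{john} and transposition, $\|T_\cB^{-1}T_{\cB'}\|\le\sqrt{d_1}$. Also $|T_\cB^{-1}(m_{\cB'}-m_\cB)|\le1$, because $|b_\cB|\le1$. These two bounds give the inclusion. Lemma~\ref{doubling} gives $|T_{\cB'}\xi|\ge c\theta^D|T_\cB\xi|$, and hence the volume bound.

\subsection{Density estimate and oscillation lemma}
Set $\omega:=c_0/8$ and $Q^-:=Q_\omega-(\frac12,0,0)$.

\begin{lemma}[density estimate]\label{density}
There is a universal $\epsilon_0\in(0,1)$ with the following property. Let $b$ be normalized, assume \eqref{H}, and let $f\ge0$ be a weak solution in $Q_1$ with $s=0$. If $|\{f\ge1\}\cap Q^-|\ge\frac12|Q^-|$, then $f\ge\epsilon_0$ in $Q_{\omega/2}$.
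\end{lemma}
\begin{proof}
Otherwise there are such solutions $f_n$, with coefficients $b_n,A_n,B_n$, and numbers $\epsilon_n\to0$ with $\inf_{Q_{\omega/2}}f_n<\epsilon_n$.

\step{1}{The logarithmic transform.}
Let $\Gamma(y):=\int_y^\infty((1-u)^+)^2\dif u/u$ for $y>0$. This function is $C^2$ and nonincreasing, and it vanishes on $[1,\infty)$. Moreover $\Gamma''\ge(\Gamma')^2$, and $\Gamma(y)=\log(1/y)+O(1)$ near $0$. Put $F_n:=\Gamma(f_n+\epsilon_n)/\Gamma(\epsilon_n)\in[0,1]$. Then
\begin{equation}\label{sup1}
\sup\nolimits_{Q_{\omega/2}}F_n\ge\Gamma(2\epsilon_n)/\Gamma(\epsilon_n)\to1,
\end{equation}
and by \eqref{chain},
\begin{equation}\label{logeq}
(\partial_t+b_n\cdot\nabla_x)F_n+\lambda\Gamma(\epsilon_n)|\nabla_vF_n|^2\le\dv_v(A_n\nabla_vF_n)+B_n\cdot\nabla_vF_n.
\end{equation}
Testing with the square of a cut-off function shows that $\nabla_vF_n\to0$ in $L^2_{\rm loc}$. Hence $F_n-\bar F_n\to0$ in $L^2_{\rm loc}$, where $\bar F_n(t,x):=\int F_n\psi_0\dif v$.

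\step{2}{Strong convergence.}
For $|p|\le c_0$, integrate \eqref{logeq} in $v$ against the weight $\psi_p$ that Lemma~\ref{weights} associates with $b_n$. By Step 1,
\begin{equation}\label{dir}
(\partial_t+p\cdot\nabla_x)\bar F_n=-\mu_{n,p}+R_{n,p},\qquad\mu_{n,p}\ge0,\qquad R_{n,p}\to0\text{ in }H^{-1}_{\rm loc}.
\end{equation}
Testing with a cut-off function shows that the measures $\mu_{n,p}$ are locally bounded, uniformly in $n$. Take $p=0$ and $p=c_0\mathbf e_i$. For any cut-off function $\eta(t,x)$, we find that $\nabla_{t,x}(\eta\bar F_n)$ is a bounded sequence of measures plus a sequence tending to zero in $H^{-1}$, both with fixed compact support.

Write $\eta\bar F_n=\nabla\Phi*\nabla(\eta\bar F_n)$, where $\Phi$ is the fundamental solution of the Laplacian of $\R^{1+d_1}$. Since $\nabla\Phi\in L^1_{\rm loc}$, the contribution of the measures is precompact in $L^1_{\rm loc}$. The other contribution tends to zero in $L^2_{\rm loc}$. As $0\le F_n\le1$, a subsequence of $F_n$ converges in $L^2(Q_1)$ to a function $F(t,x)\ge0$.

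\step{3}{Propagation of zeros.}
Each $F_n$ vanishes on at least half of $Q^-$, and hence so does $F$. By \eqref{dir}, $(\partial_t+p\cdot\nabla_x)F\le0$ for all $|p|\le c_0$. If $(t^-,x^-,v)\in Q^-$ and $(t,x,v)\in Q_\omega$, then $|x-x^-|\le2\omega\le c_0(t-t^-)$. Mollifying $F$ and integrating along the segment, we obtain $F(t,x)\le F(t^-,x^-)$ for all such pairs of interior Lebesgue points. Thus $F=0$ in $Q_\omega$. Lemma~\ref{bdd} now gives $\sup_{Q_{\omega/2}}F_n\to0$, contrary to \eqref{sup1}.
\end{proof}

\begin{lemma}[oscillation lemma]\label{osc}
Assume \eqref{H}, \eqref{type} and \eqref{R}. There is a universal $\theta\in(0,1/C_0]$ such that every weak solution $h$ in $\cQ_r(z_0)$ with $s=0$ satisfies
\[
\osc_{\cQ_{\theta r}(z_0)}h\le\frac12\inf_{k\in\R}\Big(\fint_{\cQ_r(z_0)}|h-k|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\theta_0:=\omega/(2C_0)$. By Lemma~\ref{bdd} and \eqref{nest}, the inequality holds with $\theta_0$ and $C$ in place of $\theta$ and $\frac12$. For $\rho=\theta_0^jr$ with $j\ge1$, rescale $\cQ_\rho(z_0)$ to $Q_1$. One of the functions $2(h-\inf h)/\osc h$ and $2(\sup h-h)/\osc h$ satisfies the hypotheses of Lemma~\ref{density}. By \eqref{nest},
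\[
\osc_{\cQ_{\theta_0\rho}(z_0)}h\le(1-\epsilon_0/2)\osc_{\cQ_\rho(z_0)}h.
\]
It suffices to take for $\theta$ a large power of $\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\|f\|_{L^2}+\|s\|_{L^q}\le1$. Fix a universal $r_0$ such that $\cQ_{r_0}(z_0)\subset Q_1$ for all $z_0\in Q_{3/4}$, and let $r_n:=\theta^nr_0$.

\step{1}{Decay of the mean oscillation.}
Let $\phi_n$ be the mean square oscillation $\inf_k(\fint_{\cQ_{r_n}(z_0)}|f-k|^2)^{1/2}$. The rescaled equation in $Q_1$, with source $\tilde s$, has a weak solution $g$ with $\|g\|_{L^2}\le C\|\tilde s\|_{L^2}$. To obtain it, add $\epsilon\Delta_x$, solve with zero Cauchy-Dirichlet data, and let $\epsilon\to0$ using the energy estimate. Since $q>2$, \eqref{size} gives
\[
\|\tilde s\|_{L^2(Q_1)}\le Cr_n^2|\cQ_{r_n}(z_0)|^{-1/q}\le Cr_n^{2-2q_N/q}.
\]
Apply Lemma~\ref{osc} to $f-g\circ\cT_{z_0,r_n}^{-1}$ and use the volume bound in \eqref{nest}. This yields $\phi_{n+1}\le\frac12\phi_n+Cr_n^{2-2q_N/q}$. As $q>q_N$, we get $\phi_n\le Cr_n^{\beta_1}$ for a universal $\beta_1\in(0,1)$.

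\step{2}{A Campanato argument.}
By Step 1 and \eqref{nest}, the averages of $f$ over $\cQ_{r_n}(z_0)$ converge to a number $f^*(z_0)$, with
\begin{equation}\label{camp}
|f^*(z_0)|\le C,\qquad\fint_{\cQ_{r_n}(z_0)}|f-f^*(z_0)|\le Cr_n^{\beta_1}.
\end{equation}
Let $z_0,z_1\in Q_{3/4}$ with $t_1\le t_0$ and $|z_1-z_0|\le cr_n^{2+N}$. By \eqref{size}, $z_1\in\cT_{z_0,r_n}(Q_\theta)$. So $\cQ_{r_{n+1}}(z_1)$ fills a fixed fraction of $\cQ_{r_n}(z_0)$, and \eqref{camp} gives $|f^*(z_1)-f^*(z_0)|\le Cr_n^{\beta_1}$. Thus $\|f^*\|_{C^\beta(Q_{3/4})}\le C$ with $\beta=\beta_1/(2+N)$.

Finally, $Q_{1/2}$ can be covered with bounded overlap by cylinders $\cQ_{r_n}(z_0)$: choose first a grid of velocities $v_0$ and then, for each of them, a lattice of points $(t_0,x_0)$. Summing \eqref{camp} over this cover and letting $n\to\infty$ shows that $f=f^*$ a.e.\ in $Q_{1/2}$.
\end{proof}

\subsection{Optimality of the hypotheses}
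\begin{proposition}\label{necessity}
Let $b\in L^\infty(B_1)$ be such that no $\nu\cdot b$, $|\nu|=1$, is constant on a ball. Then \eqref{R} holds for some $K$ if and only if there are $C,\beta>0$ such that, for every ball $\cB\subset B_1$, all weak solutions of $(\partial_t+b_\cB\cdot\nabla_x)f=\Delta_vf+s$ in $Q_1$ satisfy
\[
\|f\|_{C^\beta(Q_{1/2})}\le C\big(\|f\|_{L^2(Q_1)}+\|s\|_{L^\infty(Q_1)}\big).
\]
\end{proposition}
\begin{proof}
Under \eqref{R}, the estimate follows from Lemma~\ref{doubling} and Theorem~\ref{main}.

Suppose that the estimate holds and \eqref{R} fails. Then there are $h_n=\mu_n+\xi_n\cdot b_{\cB_n}$ with $\|h_n\|_{L^\infty(B_1)}=1$ and $[h_n]_{B_{1/2}}\to0$. In particular $|\mu_n|+|\xi_n|\ge1$. We may assume that $h_n$ converges weakly-$*$ to some $h$, which vanishes in $B_{1/2}$. Fix $\varphi\in C_c^\infty(B_{1/2})$ with $\varphi(0)=1$, and a large $k$. Let $g_n\in H^1_0(B_1)$ solve $-\Delta g_n+\ii kh_ng_n=-\Delta\varphi$, so that $\|\nabla g_n\|_{L^2}\le\|\nabla\varphi\|_{L^2}$. The limit problem has the unique solution $\varphi$, so $g_n\to\varphi$ in $L^2$.

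The real and imaginary parts of $f_n:=e^{\ii k(\mu_nt+\xi_n\cdot x)}g_n(v)$ solve the equation with sources bounded by $\|\Delta\varphi\|_{L^\infty}$. Hence $\|f_n\|_{C^\beta(Q_{1/2})}$ is bounded independently of $n$ and $k$. On the other hand, $\sup_{B_{1/2}}|g_n|\ge\frac12$ for large $n$, and a translation of length at most $2\pi/k$ changes $f_n$ into $-f_n$. This is impossible for large $k$.
\end{proof}

\begin{remark}\label{sharpq}
Let $d_1=d_2$, $N\ge1$ and $b=|v|^{N-1}v$, which is a $\cC^N$ field of type $N$. Let $\varrho$ be smooth and positive away from the origin, homogeneous of degree one under $(t,x,v)\mapsto(r^2t,r^{2+N}x,rv)$, and at most $\frac14$ on $Q_1$. The function $f=\log\log(1/\varrho)$ is unbounded, while $|Yf-\Delta_vf|\le C\varrho^{-2}/\log(1/\varrho)\in L^{q_N}(Q_1)$. So Theorem~\ref{main} fails for $q=q_N$.
\end{remark}

\section{Counterexamples}\label{scounter}
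Fix $0<\sigma<N$ and a non-integer $N'\in(\sigma,N)$, and write $d:=d_2$. The following lemma, proved in the appendix, supplies the nondegeneracy of our fields.

\begin{lemma}\label{background}
There is $W:\R^d\to\R^{d_1}$, with $|W(v)|\le C|v|^{N'}$ in $B_1$, that has the following property. If $b^0$ is smooth in $\R^d\setminus\{0\}$ and
\begin{equation}\label{symbol}
|D^kb^0(v)|\le C_k|v|^{\sigma-k}\quad\text{for all }k\ge0,
\end{equation}
then $b:=b^0+W$ belongs to $\cC^\sigma(B_1)$, is of type $N$, and satisfies \eqref{nond} for some $\alpha>0$.
\end{lemma}

Both solutions will be built for all $(t,x)$ and for $v$ in a small ball $B_{r_*}$. Replacing $f$ by $f(r_*^2t,r_*^2x,r_*v)$ and $b$ by $b(r_*v)$ then gives examples in $Q_1$. The index $j$ runs over $j\ge j_0$, with $j_0$ large. Constants do not depend on $j$ or $j_0$, and $o(\cdot)$ refers to $j\to\infty$.

\subsection{Failure of H\"older continuity}
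\begin{proof}[Proof of Theorem~\ref{threshold}\,{\rm(ii)}]
Fix $1<\theta<(2+N')/(2+\sigma)$ and set
\begin{gather*}
r_j:=e^{-\theta^j},\qquad\epsilon_j:=\theta^{-2j},\qquad\omega_j:=\theta^{-7j(j+1)},\\
\rho_j:=\epsilon_{j-1}r_{j-1},\qquad\xi_j:=\epsilon_jr_j^{-2-\sigma},\qquad\tau_j:=\epsilon_j^3\rho_j^{-2}.
\end{gather*}
Note that $\omega_{j+1}=\epsilon_{j+1}^7\omega_j$. Every positive power of $r_j$ is negligible compared with every power of $\epsilon_j$ or $\omega_j$.

\step{1}{The velocity field.}
Let $\chi:=\chi_1+\chi_2$, defined as follows. We take $\chi_1=v_1\zeta(v)$, with $\zeta\in C_c^\infty(B_{1/4})$ radial and equal to $1$ on $B_{1/8}$. We take $\chi_2\in C_c^\infty(B_{1/8}(e_2/2))$ nonzero and radial about $e_2/2$. Let $\varphi$ be the Newtonian potential solving $\Delta\varphi=-\chi\Delta\chi$, so that $|\varphi(v)|\le C\log(2+|v|)$.

The function $\chi_1\Delta\chi_1$ is even and does not contribute to $\nabla\varphi(0)$. The function $\chi_2\Delta\chi_2$ is radial about $e_2/2$ and has nonzero integral. By Newton's theorem, $\nabla\varphi(0)=c_*e_2$ with $c_*\ne0$. Define
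\[
b^0(v):=\sum_{j\ge j_0}r_j^\sigma(\Delta\chi)(v/r_j)\,\mathbf e_1,\qquad b:=b^0+W.
\]
The $j$th term is supported in $\{r_j/8\le|v|\le r_j\}$, so \eqref{symbol} holds.

\step{2}{One Fourier mode.}
Let $U_j:=\tau_j+\xi_j\mathbf e_1\cdot b$, $\epsilon:=\epsilon_j$ and $R:=\rho_j/r_j$. Then $R\to\infty$ and $\log R\le\epsilon^{-1/2}$. In the variable $w=v/r_j\in B_R$, write $r_j^2U_j=\epsilon\Delta\chi+V$. The contributions to $V$ are as follows.
\begin{itemize}
\item The constant $\tau_j$ contributes $\epsilon^3R^{-2}$.
\item The field $W$ contributes at most $C\xi_j\rho_j^{2+N'}R^{-2}\le Cr_j^cR^{-2}$, by the choice of $\theta$.
\item The terms of $b^0$ with index above $j$ contribute at most $Cr_j^c\mathbf 1_{B_1}$. Those with index below $j$ vanish in $B_R$.
\end{itemize}
Hence
\begin{equation}\label{V}
|V|\le C\epsilon^3(R^{-2}+\mathbf 1_{B_1})\ \text{ in }B_R,\qquad V=\epsilon^3R^{-2}(1+o(1))\ \text{ in }B_R\setminus B_1.
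\end{equation}

Let $G^*:=1+\ii\epsilon\chi+\epsilon^2\varphi$, which is $1+o(1)$ in $B_R$. By the Lax-Milgram theorem there is $G$ with $\Delta G=\ii(\epsilon\Delta\chi+V)G$ in $B_R$ and $G=G^*$ on $\partial B_R$. The difference $H:=G-G^*$ satisfies
\[
\Delta H-\ii(\epsilon\Delta\chi+V)H=\ii\epsilon^3\varphi\Delta\chi+\ii VG^*.
\]
The potential is purely imaginary. So Kato's inequality $\Delta|H|\ge\re(\overline H\Delta H)/|H|$, see \cite{Ka}, gives $-\Delta|H|\le C\epsilon^3(R^{-2}+\mathbf 1_{B_1})$. Since $d\ge2$, the maximum principle yields $|H|\le C\epsilon^3\log R\le C\epsilon^{5/2}$. By interior elliptic estimates, also $|\nabla H|\le C\epsilon^{5/2}$ in $B_1$.

Thus $G_j(v):=G(v/r_j)$ is a $C^1$ solution of $\Delta G_j=\ii U_jG_j$ in $B_{\rho_j}$, with $G_j=1+o(1)$ and
\begin{equation}\label{grad}
r_j|\nabla G_j|\le C\ \text{ in }B_{r_j},\qquad
r_j\nabla G_j=\ii\epsilon_je_1+c_*\epsilon_j^2e_2+o(\epsilon_j^2)\ \text{ in }\overline B_{\rho_{j+1}}.
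\end{equation}

\step{3}{Truncation.}
Let $\mathcal A_j:=\{\rho_j/2\le|v|\le\rho_j\}$. Take $\zeta_0\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and a nonzero $\zeta_1\ge0$ in $C_c^\infty(\{\frac12<|v|<1\})$. Put
\[
g_j:=\zeta_0(\cdot/\rho_j)G_j+c_j\zeta_1(\cdot/\rho_j),
\]
where $c_j\in\mathbb C$ is chosen so that $\int U_jg_j=0$. The equation for $G_j$ gives $|\int U_j\zeta_0(\cdot/\rho_j)G_j|\le C\rho_j^{d-2}$, and \eqref{V} gives $\int U_j\zeta_1(\cdot/\rho_j)\ge c\epsilon_j^3\rho_j^{d-2}$. So $|c_j|\le C\epsilon_j^{-3}$. Interior estimates give $|\nabla G_j|\le C/\rho_j$ for $\frac12\rho_j\le|v|\le\frac34\rho_j$. It follows that $\Delta g_j-\ii U_jg_j$ is supported in $\mathcal A_j$, has zero integral, and is bounded by $C\epsilon_j^{-3}\rho_j^{-2}$.

We now use Bogovski\u\i's theorem \cite[Theorem~III.3.1]{Ga}: on a bounded connected Lipschitz domain, an $L^p$ function with zero mean, $1<p<\infty$, is the divergence of a $W^{1,p}_0$ field of comparable norm. The annulus is connected because $d\ge2$. Taking $p>d$ and rescaling, we obtain a continuous field $E_j$, supported in $\mathcal A_j$, with
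\begin{equation}\label{E}
\Delta g_j-\ii U_jg_j=\dv E_j,\qquad|E_j|+|\nabla g_j|\le C\epsilon_j^{-3}/\rho_j\ \text{ in }\mathcal A_j.
\end{equation}
Testing with $\overline{g_j}$ gives $\|\nabla g_j\|_{L^2}\le\|E_j\|_{L^2}\le C\epsilon_j^{-3}$. Also $|g_j|\le C\epsilon_j^{-3}$.

\step{4}{The solution and the matrix.}
For $|v|<\rho_{j_0}/2$, define
\[
f:=\sum_{j\ge j_0}\omega_j\re\big(e^{\ii(\tau_jt+\xi_jx_1)}g_j(v)\big),\qquad
E:=\sum_{j>j_0}\omega_j\re\big(e^{\ii(\tau_jt+\xi_jx_1)}E_j(v)\big).
\]
The first series converges uniformly and in $L^\infty_{t,x}H^1_v$, and the second in $L^\infty_{t,x}L^2_v$. By \eqref{E}, $Yf=\dv_v(\nabla_vf-E)$.

Let us estimate $P:=\nabla_vf$ on $\mathcal A_{j+1}$. By \eqref{grad}, the $j$th term of $P$ has length at least $c\omega_j\epsilon_j^2/r_j$, whatever the phase. The earlier terms add up to at most $C/r_{j-1}=o(\omega_j\epsilon_j^2/r_j)$. The terms beyond $j+1$ vanish. By \eqref{E}, the term $j+1$ and the field $E$ are bounded by
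\[
C\omega_{j+1}\epsilon_{j+1}^{-3}/\rho_{j+1}\le C\omega_j\epsilon_j^3/r_j.
\]
Therefore $P\ne0$ and $|E|\le C\epsilon_j|P|$ on $\mathcal A_{j+1}$. On these annuli set
\[
A:=I-\frac{E\otimes P+P\otimes E}{|P|^2}+\frac{(E\cdot P)\,P\otimes P}{|P|^4},
\]
and set $A:=I$ elsewhere. Then $A$ is symmetric and $AP=P-E$, so $Yf=\dv_v(A\nabla_vf)$. Since $|A-I|\le C\epsilon_j$ on $\mathcal A_{j+1}$, the matrix $A$ is continuous, and $|A-I|\le\delta$ for large $j_0$.

Finally, $g_k(0)=1+o(1)$ gives
\[
f(0,0,0)-f(0,\pi\xi_j^{-1}\mathbf e_1,0)
=(2+o(1))\omega_j+O(\xi_{j-1}/\xi_j)+O(\omega_{j+1})\ge\omega_j.
\]
As $\omega_j\xi_j^\beta\to\infty$ for every $\beta>0$, the continuous function $f$ is not H\"older continuous.
\end{proof}

\subsection{A discontinuous solution}
\begin{proof}[Proof of Theorem~\ref{threshold}\,{\rm(iii)}]
The solution and the diffusion coefficient will depend only on $(x_1,x_2,v)$. So we regard $x$ as a point of $\R^2$ and use only the first two components of $b$. Let $(y_j,\mathbf e_{(j)})$ denote $(x_1,\mathbf e_1)$ for odd $j$ and $(x_2,\mathbf e_2)$ for even $j$. With $u:=\log(1/|v|)$, every function $g(u)$ satisfies
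\begin{equation}\label{radial}
\dv_v\big(g(u)\nabla_vu\big)=|v|^{-2}\big(g'-(d-2)g\big).
\end{equation}

\step{1}{The coefficients.}
Take a nonzero $J\in C_c^\infty(0,1)$ with $|J|\le1$ and $\int J=0$. Take an odd smooth function $\vartheta$ with $|\vartheta|\le1$ and $\vartheta=1$ on $[1,\infty)$. Set
\[
u_j:=j^5,\quad\ell_j:=e^{-(2+\sigma)u_{j+1}},\quad n_j:=j^3\!\int J^2,\quad J_j(u):=\sum_{k=0}^{j^4-1}J(u-u_j-j^4-k).
\]
The support of $J_j$ lies in $(u_j+j^4,u_j+2j^4)$, while $5j^4\le u_{j+1}-u_j\le6j^4$. Define
\[
b^0:=\sum_{j\ge j_0}\ell_j\dv_v\big(J_j(u)\nabla_vu\big)\mathbf e_{(j)},\qquad
\frac1a:=1+\sum_{j\ge j_0}\frac1j\,\vartheta\Big(\frac{y_{j+1}}{\ell_{j+1}}\Big)J_j(u).
\]
By \eqref{radial} and the choice of $\ell_j$, the field $b^0$ satisfies \eqref{symbol}. Let $b:=b^0+W$ and $A:=aI$. The function $a$ is continuous, and $|a-1|\le2/j_0\le\delta$. We write $\mathcal L:=\dv_v(a\nabla_v\,\cdot\,)-b\cdot\nabla_x$.

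\step{2}{The solution.}
Consider the rectangles
\[
S_j:=\big\{x\in\R^2:\ \tfrac12n_j\ell_j\le y_j\le\tfrac32n_j\ell_j,\ \ |y_{j-1}|\le\ell_{j-1}\big\},
\]
which shrink to the origin. Let $r_*:=e^{-u_{j_0}}$, and take $\phi\in C_c^\infty(\R^2)$ with $|\phi|\le1$ and $\phi=\pm1$ on $\pm S_{j_0}$. By the Lax-Milgram theorem, the equation $(\mathcal L+\epsilon\Delta_x)f_\epsilon=0$ has a solution in $\phi+H^1_0(\R^2\times B_{r_*})$. It satisfies $|f_\epsilon|\le1$. Since $b\cdot\nabla_x$ is skew-symmetric, Poincar\'e's inequality in $v$ bounds $f_\epsilon$ in $L^2_xH^1_v$ uniformly as $\epsilon\to0$. A weak limit $f$ satisfies $\mathcal Lf=0$, $|f|\le1$, and $f=\phi$ on $\{|v|=r_*\}$.

Put $F:=(1-f)/2\in[0,1]$, and let $m_j$ be the supremum of the trace of $F$ on $S_j\times\{u=u_j\}$. Then $m_{j_0}=0$.

\step{3}{A barrier.}
Let $u_j^*:=u_{j+1}+j^4$ and $\Omega_j:=\{y_{j+1}>\ell_{j+1}\}\times\{u_j<u<u_j^*\}$. In $\Omega_j$ only the $j$th term of each series is present, and $a=a_j(u):=(1+J_j/j)^{-1}$. Define
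\[
Z:=\frac{y_j}{\ell_j}+\int_{u_j}^u\frac{J_j}{a_j},\qquad Z':=\frac{y_{j+1}}{\ell_{j+1}}.
\]
Since $J_j/a_j=J_j+J_j^2/j$, the integral equals $n_j$ for $u\ge u_j+2j^4$. By the definition of $b^0$, in $\Omega_j$ we have
\[
\mathcal LZ=-W\cdot\mathbf e_{(j)}/\ell_j,\qquad\mathcal LZ'=-W\cdot\mathbf e_{(j+1)}/\ell_{j+1},\qquad|\nabla_vZ|\le2/|v|.
\]
Because $N'>\sigma$ and $u_{j+2}/u_j\to1$,
\[
|\mathcal LZ|+|\mathcal LZ'|\le C|v|^{-2}e^{-(2+N')u_j+(2+\sigma)u_{j+2}}\le j^{-6}|v|^{-2}.
\]

Fix smooth functions $\Xi_1,\Xi_2:\R\to[0,1]$. We require $\Xi_1=0$ on $[\frac34,\frac54]$ and $\Xi_1=1$ outside $(\frac12,\frac32)$, and likewise $\Xi_2=0$ on $[\frac12,\frac32]$ and $\Xi_2=1$ outside $(\frac14,2)$. The bounds above give
\[
\mathcal L\big(\Xi_1(Z/n_j)+\Xi_2(Z'/n_{j+1})\big)\le C_1j^{-6}|v|^{-2}\quad\text{in }\Omega_j.
\]
To compensate for this error, let
\[
\Theta(u):=\int_{u_j}^u\Big(C_1j^{-6}+e^{(d-2)(u'-u_j^*+1)}\Big)\frac{\dif u'}{a_j(u')}.
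\]
By \eqref{radial}, $\mathcal L\Theta=-(d-2)C_1j^{-6}|v|^{-2}$ in $\Omega_j$. Since $d\ge3$, the nonnegative function
\[
\Psi:=\Xi_1(Z/n_j)+\Xi_2(Z'/n_{j+1})+\Theta(u)
\]
satisfies $\mathcal L\Psi\le0$ in $\Omega_j$. Moreover $\Theta(u_j^*)\ge1$, and $\Theta\le Cj^{-2}$ for $u\le u_{j+1}+1$.

\step{4}{Comparison.}
Let $w:=(F-m_j-\Psi)^+$, which is a subsolution in $\Omega_j$. It vanishes where $\Psi\ge1$. Hence it vanishes on $\{u=u_j^*\}$, and for $x$ outside a compact subset of $\{y_{j+1}>\ell_{j+1}\}$. At a point of $\{u=u_j\}$ where $\Psi<1$, we have
\[
\tfrac12n_j\ell_j<y_j<\tfrac32n_j\ell_j,\qquad|y_{j-1}|=|y_{j+1}|\le2n_{j+1}\ell_{j+1}\le\ell_{j-1}.
\]
So $x\in S_j$, and $w$ vanishes on $\{u=u_j\}$ as well. We may therefore test $\mathcal Lw\ge0$ with $w$, after mollifying in $x$. The transport term drops out, which leaves $\int a|\nabla_vw|^2\le0$. Thus $w=0$.

On the set $\Sigma_j:=S_{j+1}\times\{|u-u_{j+1}|<1\}\subset\Omega_j$ we have $|Z-n_j|\le1$ and $Z'/n_{j+1}\in[\frac12,\frac32]$. So $\Psi=\Theta$ there, and
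\[
F\le m_j+Cj^{-2}\ \text{ in }\Sigma_j,\qquad m_{j+1}\le m_j+Cj^{-2}.
\]
For large $j_0$, it follows that $F\le\frac14$, that is $f\ge\frac12$, on every $\Sigma_j$.

The function $-f(-x,v)$ solves a problem of the same form, with $(J,W)$ replaced by $(-J,-W)$. Hence $f\le-\frac12$ on the reflection of $\Sigma_j$ under $x\mapsto-x$. Both families of sets have positive measure and shrink to the origin. So the essential oscillation of $f$ is at least $1$ in every neighborhood of the origin.
\end{proof}

\appendix
\section{A lacunary perturbation}
\begin{proof}[Proof of Lemma~\ref{background}]
Choose an integer $M>N$ so large that $\kappa:=(M-\sigma)/(M-N')>1$ satisfies $\kappa N'\le N$. Extend the basis $(\mathbf e_n)$ of $\R^{d_1}$ periodically to all $n\ge1$. For a large $L$ to be fixed, let $W$ be the function
\[
\sum_{n\ge1}L^{-nN'}\cos(L^nv_1)\,\mathbf e_n
\]
minus its Taylor polynomial of degree $\lfloor N'\rfloor$ at the origin. As $N'$ is not an integer, this lacunary series belongs to $\cC^{N'}$, so $|W(v)|\le C|v|^{N'}$. By \eqref{symbol}, $b^0\in\cC^\sigma(B_1)$. Hence $b\in\cC^\sigma(B_1)$.

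\step{1}{A lower bound on segments.}
By linear independence, there is a complex $\psi\in C_c^\infty(-1,1)$ that annihilates $e^{-\ii y}$ and all polynomials of degree less than $M$, and has $\int\psi(y)e^{\ii y}\dif y=2$. Let $|\nu|=1$, and let $n$ satisfy $|\nu\cdot\mathbf e_n|\ge d_1^{-1/2}$. Consider the integral $\int\psi(y)\,\nu\cdot W(v+L^{-n}ye_1)\dif y$. The $n$th term of the series contributes a number of modulus $|\nu\cdot\mathbf e_n|L^{-nN'}$. The other terms contribute at most
\[
C\sum_{k<n}L^{-kN'}L^{(k-n)M}+C\sum_{k>n}L^{-kN'}\le C\big(L^{N'-M}+L^{-N'}\big)L^{-nN'}.
\]
Fix $L$ so large that the integral has modulus at least $cL^{-nN'}$.

Let $\eta\in(0,1)$, and let $I$ be a segment parallel to $e_1$, disjoint from $B_\eta$, of length $\rho\le\rho_0:=c_1\eta^\kappa$. By \eqref{symbol}, on $I$ the field $b^0$ differs from a polynomial of degree less than $M$ by at most
\[
C\rho^M\eta^{\sigma-M}\le Cc_1^{M-N'}\rho^{N'}.
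\]
Apply the previous bound at the midpoint of $I$, with $n$ chosen so that $c\rho\le L^{-n}\le\rho/2$. If $c_1$ is small, every $h=\mu+\nu\cdot b$ then satisfies
\begin{equation}\label{segment}
\sup\nolimits_I|h|\ge c\rho^{N'}.
\end{equation}
A ball of radius $r\le1$ contains such a segment with $\eta=r/4$ and $\rho=\rho_0$. The oscillation of $\nu\cdot b$ on the ball is therefore at least $cr^{\kappa N'}\ge cr^N$. So $b$ is of type $N$.

\step{2}{Sublevel sets.}
Rescale $I$ to unit length. By Taylor's formula, $h$ becomes a polynomial of degree less than $M$ plus a function whose $C^{0,a}$ norm, $a:=\min(N',1)$, is at most $C\rho^{N'}$. By \eqref{segment}, the $C^{0,a}$ norm of the rescaled $h$ is at most $C\sup_I|h|$. Hence there is an integer $P\ge2$, independent of $I$ and $h$, with the following property: if $I$ is cut into $P$ equal pieces, then $|h|\ge c\rho^{N'}$ on at least one of them.

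Start from a segment of length $\rho_0$ and repeat this subdivision $k$ times. The set $\{|h|<c(P^{-k}\rho_0)^{N'}\}$ fills at most a fraction $(1-1/P)^k$ of the segment. Take $\eta=2^{-k}$, and apply Fubini's theorem outside $B_{2\eta}$. We obtain
\[
\big|\{v\in B_1:|h(v)|<c(2^\kappa P)^{-kN'}\}\big|\le C(1-1/P)^k+C2^{-kd}\quad\text{for all }k\ge1.
\]
This implies \eqref{nond} for some $\alpha>0$.
\end{proof}

\end{document}
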